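\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\So}{\Ss^{\circ}}
\newcommand{\Su}{\Ss^{\uparrow}}
\newcommand{\push}[1]{\mathsf{push}^{#1}}
\newcommand{\pop}[1]{\mathsf{pop}^{#1}}
\newcommand{\col}[1]{\mathsf{col}^{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\how}{\mathrel{\triangleright}}

\begin{document}
\title{Pumping Collapsible Pushdown Graphs\\ Level by Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
  We give a short and self-contained proof of the pumping lemma by which
  Kartzow and Parys separated the levels of the collapsible pushdown
  hierarchy. We obtain their statement in full: the systems may be
  nondeterministic, and the threshold is $\exp_{n-1}$ of a linear function.
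  The proof is an induction on the level, and the only thing it ever pumps
  is a cycle in a finite graph.
\end{abstract}

\section{Introduction}

Higher-order pushdown systems, whose storage is a nested stack of stacks, go
back to Maslov \cite{Maslov}. Hague et al.\ \cite{HMOS} equipped them with a
collapse operation, and so obtained a machine model for the trees of
higher-order recursion schemes. Kartzow and Parys \cite{KP} proved that each
additional level of this model yields new graphs and new trees. Both
separations come from the following \emph{pumping lemma}, in which
$\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

\begin{theorem}[Kartzow and Parys]\label{thm:pumping}
  For every collapsible pushdown system $\Ss$ of level $n\geq1$ there is a
  constant $C_\Ss$ with the following property. Suppose that the
  $\varepsilon$-contraction $\Gg$ of the configuration graph of $\Ss$ is
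  finitely branching, and that a path of length $m$ in $\Gg$ leads from the
  initial configuration to $c$. If some path $p$ in $\Gg$ of length at least
  $\exp_{n-1}((m+1)\cdot C_\Ss)$ leads from $c$ to a configuration with
  state $q$, then infinitely many paths in $\Gg$ lead from $c$ to
  configurations with state $q$.
\end{theorem}

\begin{corollary}[\cite{KP}]
  For $n\geq1$, the tree of prefixes of $\{1^i0^{\exp_n(i)}\mid i\in\N\}$ is
  not the $\varepsilon$-contraction of a collapsible pushdown graph of
  level $n$.
\end{corollary}

Indeed, only finitely many paths start in the node $1^i0$, and one of them
has length $\exp_{n-1}(2^i)-1$. The theorem would thus give
$2^i\leq(i+2)\cdot C_\Ss$ for all $i$. The tree is known to occur on level
$n+1$ \cite{Blumensath,KP}, so the hierarchy is strict.

Our contribution is a simpler proof of Theorem \ref{thm:pumping}. It needs no
type system, no grammars of runs and no history function, and it uses no
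result from the literature.

\subsection{Related Work}

Theorem \ref{thm:pumping} extends the pumping lemmas for level $2$
\cite{Kartzow} and for systems without collapse \cite{Parys}. From
\cite{Parys,KP} we keep the representation of links, the shape of the
numerical bounds, and the plan of first bounding the stack of $c$ and then
the length of $p$.

The simplest alternative argument known to us is due to Kobayashi
\cite{Kobayashi}. He proves a pumping lemma for recursion schemes by means of
an intersection type system for reductions of $\lambda$-terms, and deduces
the strictness of the tree hierarchy. His lemma concerns deterministic
schemes (cf.\ \cite{AK}), and it reaches pushdown systems through the
translation of \cite{HMOS}. We treat nondeterministic systems directly and
need neither the type system nor the translation.

The closest method is that of Hague, Kochems and Ong \cite{HKO}. To decide
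unboundedness for systems without collapse, they fold a run into a binary
tree and simulate its branches by a system of lower level with regular
tests. Our induction has the same shape. Their simulation predicts how the
topmost stack will be removed. Clemente et al.\ \cite{CPSW} explain that
collapse obstructs such a prediction, and they work with types for schemes
instead. Our main observation is that for Theorem \ref{thm:pumping} no
prediction is necessary. Shortcutting the pops and collapses of the highest
level, and then lowering the level, also appears in Broadbent's work on
first-order logic \cite{Broadbent}.

Lemma \ref{lem:reach} is a version of the known regularity of backward
reachability, which Broadbent et al.\ \cite{BCHS} obtain by saturation. We
give a short direct proof, modelled on Milner's context lemma \cite{Milner}
and on Howe's method for congruences \cite{Howe}.

\section{Collapsible Pushdown Graphs}\label{sec:prelim}

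Let $n\geq1$. A stack alphabet of level $n$ is a finite set $\Gamma$
partitioned into $\Gamma_0,\dots,\Gamma_n$.

\begin{definition}
  A \emph{$0$-stack} is a symbol $\gamma\in\Gamma_0$, or a pair $(\gamma,t)$
  where $\gamma\in\Gamma_k$ for some $k\geq1$ and $t$ is a $k$-stack, called
  the \emph{link}. For $1\leq k\leq n$, a \emph{$k$-stack} is a list
  $s=[s_1,\dots,s_h]$ of $(k-1)$-stacks, called its \emph{entries}. Its
  \emph{height} is $|s|=h\geq0$, and $s_h$ is its top entry. We write $s:u$
  for $s$ extended by a new top entry $u$; this operator associates to the
  right.
\end{definition}

Let $s=s^n:\dots:s^1:s^0$, where each $s^k$ is a $k$-stack. The \emph{top
symbol} of $s$ is the symbol of $s^0$. The \emph{parts} of $s$ are
$s^n,\dots,s^1$ and the link of $s^0$, if there is one. The stack operations
apply to stacks of this form only. They are $\id(s)=s$ and
\begin{align*}
  \pop k(s)&=s^n:\dots:s^{k+1}:s^k
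    &&\text{if $s^k\neq[\,]$},\\
  \col k(s)&=s^n:\dots:s^{k+1}:t
    &&\text{if $s^0=(\gamma,t)$, $\gamma\in\Gamma_k$, $t\neq[\,]$},\\
  \push k(s)&=s^n:\dots:s^{k+1}:(s^k:u):u
    &&\text{for $k\geq2$, $u=s^{k-1}:\dots:s^0$},\\
  \push1_\gamma(s)&=s^n:\dots:s^2:(s^1:s^0):(\gamma,s^k)
    &&\text{for $\gamma\in\Gamma_k$}.
\end{align*}
In the last line $(\gamma,s^k)$ is replaced by $\gamma$ if $k=0$. Note that
every operation assembles its result from the parts of $s$, by an expression
that depends only on the top symbol.

\begin{definition}
  A \emph{collapsible pushdown system of level $n$} has a finite set of
  states and a finite set of transitions $(q,\gamma,a,q',op)$, where $a$ is
  an input letter or $\varepsilon$. Such a transition yields a \emph{step}
  from the configuration $(q,s)$ to $(q',op(s))$ if $s$ has top symbol
  $\gamma$ and $op(s)$ is defined. The step is \emph{silent} if
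  $a=\varepsilon$, and \emph{visible} otherwise. A \emph{run} is a finite
  sequence of consecutive steps. The initial configuration consists of an
  initial state and the stack $[\dots[(\bot,[\,])]\dots]$, where
  $\bot\in\Gamma_n$.

  The nodes of the \emph{$\varepsilon$-contraction} are the initial
  configuration and the targets of visible steps in runs starting there. It
  has an $a$-labelled edge from $c$ to $d$ if some silent steps followed by
  one visible step labelled $a$ lead from $c$ to $d$.
\end{definition}

The systems of \cite{KP} are those that use neither $\Gamma_0$ nor $\id$; we
merely count the level of a link as a part of its symbol.

The stacks \emph{occurring} in $s$ are $s$, its entries, their entries, and
so on; here we do not look inside links. The \emph{$k$-width} $w_k(s)$ is the
greatest height of a $k$-stack occurring in $s$. For a configuration
$c=(q,s)$ we set $w_k(c)=w_k(s)$.

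\begin{definition}
  A stack is \emph{well-linked} if, for all $k\geq1$, every $k$-stack
  $[s_1,\dots,s_h]$ occurring in it is nonempty and has the following
  property: if $(\gamma,t)$ with $\gamma\in\Gamma_k$ occurs in $s_i$, then
  $t=[s_1,\dots,s_j]$ for some $j<i$.
\end{definition}

The initial stack is well-linked, and all operations preserve this property:
a new link is a prefix of the required kind, copying a link does not decrease
the index $i$, and $\pop k$ and $\col k$ cut the topmost $k$-stack down to a
nonempty prefix. Except in Lemma \ref{lem:reach}, \emph{all configurations are
assumed to have well-linked stacks}. Hence there are three kinds of steps:
\begin{itemize}
\item a \emph{climb} ($\push n$, or $\push1_\gamma$ if $n=1$) appends one
  entry to the $n$-stack;
\item a \emph{drop} ($\pop n$ or $\col n$) replaces the $n$-stack by a
  shorter nonempty prefix;
\item any other step changes at most the top entry.
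\end{itemize}

For the sake of the induction, we allow a transition to inspect more than
the top symbol. A \emph{finite congruence} is an equivalence $\sim$ on stacks
such that
\begin{itemize}
\item it has finitely many classes, it relates only stacks of the same
  level, and each empty stack is alone in its class;
\item it is compatible with the two constructors $s:u$ and $(\gamma,t)$.
\end{itemize}
The \emph{profile} of $s=s^n:\dots:s^0$ with respect to $\sim$ consists of
the top symbol and the classes of the parts. It determines whether $op(s)$ is
defined, and if so, the class of $op(s)$.

\begin{definition}
  A \emph{test} is a set of $n$-stacks of the form ``the profile belongs to a
  given set'', for some finite congruence. A \emph{system with tests} of
  level $n\geq1$ is defined like a collapsible pushdown system, but has
  transitions $(q,T,a,q',op)$, where $T$ is a test to which the stack must
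  belong. A system with tests of level $0$ is a finite directed graph. Its
  nodes are called configurations, and its edges are silent or visible steps.
\end{definition}

Finitely many finite congruences have a finite common refinement. Thus tests
are closed under union and intersection, and one congruence serves all tests
of a system. Every collapsible pushdown system is a system with tests, using
the congruence that records only level and emptiness.

\section{Proof Structure}

We call a configuration $c$ \emph{tame} if the number of visible steps in runs
from $c$ is bounded, and these steps have only finitely many targets
altogether. Every configuration reachable from a tame one is tame. Given a
constant $C$, we put
\[
  N_0(c)=C,\qquad N_k(c)=w_k(c)\cdot2^{N_{k-1}(c)+1}\quad(1\leq k\leq n).
\]

\begin{theorem}\label{thm:tame}
  For every system with tests of level $n\geq0$ there is a constant
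  $C\geq1$ such that the following holds. If a run starts in a tame
  configuration $c$ and ends with a visible step into $d$, then
  \begin{enumerate}
  \item\label{it:length} it contains at most $N_n(c)$ visible steps, and
  \item\label{it:width} $w_k(d)\leq w_k(c)+N_{k-1}(c)$ for all
    $1\leq k\leq n$.
  \end{enumerate}
\end{theorem}

The pumping lemma follows quickly (Section \ref{sec:pumping}). We apply part
\ref{it:width} to each edge on the way to $c$, and then part \ref{it:length}
to $p$.

Theorem \ref{thm:tame} is proved by induction on $n$. We first show that a
test can tell whether the system is able to climb and later return to the
same stack (Section \ref{sec:tests}). We then replace such excursions by
single steps, forbid all drops, and make a climb visible whenever a visible
step can follow it. This preserves tameness, because visible steps occur only
at bounded heights. A system without drops works on the top entry alone, so
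it is essentially of level $n-1$ (Section \ref{sec:level}). Finally, we fold
an arbitrary run into at most $w_n(c)$ binary trees whose branches are runs
of the new system. This costs one exponential (Section \ref{sec:forest}).

\section{Two Tests}\label{sec:tests}

In this section and the next, $\Ss$ is a system with tests of level $n\geq1$.

\begin{lemma}\label{lem:reach}
  Let $f$ be a state of $\Ss$. There is a finite congruence $\approx$ such
  that, for every state $q$ and every $n$-stack $s$, the existence of a run
  from $(q,s)$ to the state $f$ depends only on $q$ and the $\approx$-class
  of $s$.
\end{lemma}

\begin{proof}
  Let $\sim$ be a finite congruence serving all tests of $\Ss$. For an
  $n$-stack $s$, let $P(s)$ be the set of states $q$ such that $f$ can be
  reached from $(q,s)$. We define an equivalence $\approx$ on $k$-stacks by
  downward induction on $k$. We let $s\approx t$ if $s\sim t$ and
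  \begin{itemize}
  \item $P(s)=P(t)$, in case $k=n$;
  \item $u:s\approx u:t$ for all $(k+1)$-stacks $u$, in case $k<n$.
  \end{itemize}

  In order to see that $\approx$ is compatible with the constructors, let
  $\how$ be the least reflexive relation on stacks that is compatible with
  both constructors and in which $s\how t\approx t'$ implies $s\how t'$. It
  contains $\approx$ and is contained in $\sim$. By induction on the
  derivation of $\how$ and transitivity of $\approx$ we have:
  \begin{itemize}
  \item if $(s_1:s_2)\how t$, then $t\approx t_1:t_2$ for some $t_1,t_2$ with
    $s_1\how t_1$ and $s_2\how t_2$;
  \item if $(\gamma,s_1)\how t$, then $t\approx(\gamma,t_1)$ for some $t_1$
    with $s_1\how t_1$;
  \item if $\gamma\how t$ with $\gamma\in\Gamma_0$, then $t\approx\gamma$.
  \end{itemize}
  Suppose that $s=s^n:\dots:s^0$ and $s\how t$. We apply these facts on the
  levels $n,\dots,0$ in turn, using that $x\approx y$ implies
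  $u:x\approx u:y$. This yields a stack $t'\approx t$ with the same top symbol
  as $s$, such that each part of $s$ is $\how$-related to the corresponding
  part of $t'$.

  We claim that $s\how t$ and $q\in P(s)$ imply $q\in P(t)$. The proof is by
  induction on the length of a run from $(q,s)$ to $f$. For length $0$ we have
  $q=f$. Otherwise, let the first step lead to $(q',op(s))$, and take $t'$ as
  above. Since $s$ and $t'$ have the same $\sim$-profile, the same transition
  leads from $(q,t')$ to $(q',op(t'))$. Both results are assembled in the same
  way from related parts, so $op(s)\how op(t')$. The induction hypothesis
  gives $q'\in P(op(t'))$, whence $q\in P(t')=P(t)$.

  Consequently, $s\how t$ and $t\how s$ together imply $s\approx t$. On level
  $n$ this follows from the claim. On lower levels it follows by downward
  induction, because $u:s$ and $u:t$ are again related in both directions.
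  Thus $\approx$ is the intersection of $\how$ with its converse, and so it is
  compatible with the constructors.

  It remains to count the classes. The class of an $n$-stack $s$ is determined
  by its $\sim$-class and $P(s)$. For $k<n$, the class of a $k$-stack $s$ is
  determined by its $\sim$-class and the map that $u\mapsto u:s$ induces on
  the $\approx$-classes of level $k+1$. Hence each level has finitely many
  classes. \qed
\end{proof}

A \emph{loop} is a run of length at least $2$ that starts and ends with the
same stack $s$, and whose other stacks are all higher than $s$. A loop begins
with a climb, and $s$ is a prefix of each of its stacks.

\begin{lemma}\label{lem:loop}
  For all states $q,q'$ there are tests $L_{q,q'}$ and $L^+_{q,q'}$ with the
  following property. A well-linked stack $s$ is in $L_{q,q'}$ if and only if
  there is a loop from $(q,s)$ to $(q',s)$, and it is in $L^+_{q,q'}$ if and
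  only if some such loop contains a visible step.
\end{lemma}

\begin{proof}
  Tests are closed under union, so we may fix the first transition
  $(q,T,a,r,op)$ of the loop, which is a climb. Let $s\in T$ and write
  $op(s)=s:v$.

  We extend each $\Gamma_k$ by barred copies $\bar\gamma$ of its symbols. Let
  $\bar s$ be $s$ with a bar on its top symbol. The stack $\bar s:v$ is
  well-linked, since the links of level $n$ in $v$ are shorter than $s$. Let
  $\bar\Ss$ be the following system. If the top symbol has no bar, it behaves
  like $\Ss$, with tests that ignore all bars. If the top symbol has a bar, it
  can only move from state $q'$ to a new state $f$.

  As long as the height exceeds $|s|$, the runs of $\Ss$ from $(r,s:v)$ and of
  $\bar\Ss$ from $(r,\bar s:v)$ correspond step by step, because no barred
  symbol occurs in the entries above $\bar s$. When the height is at most
  $|s|$ for the first time, the stack of $\bar\Ss$ is a prefix of $\bar s$. If
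  it is $\bar s$ itself, then $\Ss$ has just completed a loop and $\bar\Ss$
  sees the bar. If it is shorter, the bar has disappeared for good. Hence the
  required loop exists if and only if $\bar\Ss$ can reach $f$ from
  $(r,\bar s:v)$.

  Let $\approx$ be given by Lemma \ref{lem:reach} for $\bar\Ss$ and $f$. The
  stack $\bar s:v$ is assembled from the parts of $s$, so its class is
  determined by the $\approx$-profile of $s$. The last condition is therefore
  a test, and we intersect it with $T$. For $L^+_{q,q'}$ we let $\bar\Ss$
  record in its state whether a visible step has occurred, counting the fixed
  first one, and we let it enter $f$ only in that case. \qed
\end{proof}

\section{Removing One Level}\label{sec:level}

From $\Ss$ we derive two systems of level $n$ without drops. The letters on
their visible transitions are irrelevant.

\begin{definition}
  The system $\So$ arises from $\Ss$ by deleting all drops and adding, for all
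  states $q,q'$, two transitions from $q$ to $q'$ with operation $\id$: a
  silent one with test $L_{q,q'}$ and a visible one with test $L^+_{q,q'}$.

  The system $\Su$ has all steps of $\So$ and, in addition, a visible copy of
  every climb after which $\So$ has a run containing a visible step. We call
  these copies \emph{promoted climbs}.
\end{definition}

The condition on promoted climbs is a test. To see this, redirect all visible
transitions of $\So$ to a new state $f$, apply Lemma \ref{lem:reach}, and
recall that the profile of $s$ determines the class of $op(s)$.

\begin{lemma}\label{lem:up}
  A configuration that is tame in $\Ss$ is tame in $\Su$.
\end{lemma}

\begin{proof}
  Let $c$ be tame in $\Ss$. Consider the stacks entered by visible steps in
  runs of $\Ss$ from $c$, and let $\Pi$ be the finite set of their prefixes.
  Every run of $\Su$ from $c$ expands to a run of $\Ss$: we replace promoted
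  climbs by the original ones, and the added $\id$-steps by loops witnessing
  their tests. Consider a visible step in a run of $\Su$ from $c$.
  \begin{itemize}
  \item If it is a visible step of $\So$, its expansion contains a visible
    step of $\Ss$. Its target stack is a prefix of the stack entered by that
    step, and hence lies in $\Pi$.
  \item If it is a promoted climb from a stack $s$, then $\So$ can continue
    from its target up to a visible step. By the first case, this step enters
    a stack of $\Pi$. Since $\So$ has no drops, $s$ is a prefix of that stack,
    whence $s\in\Pi$.
  \end{itemize}
  In both cases there are only finitely many possible targets. The number of
  steps of the first kind in a run is bounded because $c$ is tame in $\Ss$.
  The climbs of a run of $\Su$ start at distinct heights, so there are at most
  $|\Pi|$ steps of the second kind. \qed
\end{proof}

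\begin{lemma}\label{lem:project}
  There are a system with tests $\Ss'$ of level $n-1$ and a map $\rho$ from
  the configurations of $\Su$ to those of $\Ss'$ such that
  \begin{enumerate}
  \item the silent (visible) successors of $\rho(c)$ are exactly the
    $\rho$-images of the silent (visible) successors of $c$, and
  \item $w_k(\rho(q,t:u))=w_k(u)$ for $1\leq k<n$.
  \end{enumerate}
  In particular, $\rho$ maps tame configurations to tame configurations.
\end{lemma}

\begin{proof}
  Let $\sim$ serve all tests of $\Su$, and write $\tau(t)$ for the class of an
  $n$-stack $t$. For a stack $u$ of level below $n$, let $\pi(u)$ result from
  replacing every $(\gamma,t)$ with $\gamma\in\Gamma_n$, also inside links of
  lower level, by a new symbol $\langle\gamma,\tau(t)\rangle$ without link.
  The map $\pi$ is onto the stacks over an alphabet of level $n-1$, and it
  commutes with the remaining constructors. It preserves widths and
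  well-linkedness. Moreover, $\pi(u)=\pi(u')$ implies $u\sim u'$, so $\pi$
  carries $\sim$ to a finite congruence on the new stacks. We set
  \[
    \rho(q,t:u)=\big((q,\tau(t)),\,\pi(u)\big).
  \]

  Let $n\geq2$. The profile of $t:u$ is determined by $\tau(t)$ and the
  profile of $\pi(u)$. Hence, in each state $(q,\tau(t))$, every test of $\Su$
  becomes a test on $\pi(u)$. We translate the operations as follows.
  \begin{itemize}
  \item $\push n$ becomes $\id$, and the class in the state changes to
    $\tau(t:u)$, which can be read off the profile.
  \item $\push1_\gamma$ with $\gamma\in\Gamma_n$ becomes
    $\push1_{\langle\gamma,\tau(t)\rangle}$.
  \item All other operations of $\Su$ act on $u$ alone and commute with $\pi$.
    They are kept.
  \end{itemize}
  The resulting system $\Ss'$ has the two required properties.

  For $n=1$ the map $\rho$ has finite range. The value $\rho(c)$ determines
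  which transitions apply to $c$, and also the $\rho$-images of their results.
  So we take for $\Ss'$ the image under $\rho$ of the graph of all steps of
  $\Su$.

  The last assertion holds because, by the first property, every run from
  $\rho(c)$ is the image of a run from $c$. \qed
\end{proof}

\section{Proof of Theorem \ref{thm:tame}}\label{sec:forest}

For $n=0$, let $C\geq1$ bound the number of configurations. In a run with more
than $C$ visible steps, two of them have the same target. This gives a cycle
containing a visible step. The cycle can be repeated, so the run does not
start in a tame configuration.

Now let $\Ss$ have level $n\geq1$. Take $\Ss'$ and $\rho$ from Lemma
\ref{lem:project}, and let $C$ be the constant that the induction hypothesis
provides for $\Ss'$. Consider a run $c=c_0,c_1,\dots,c_\ell=d$ of $\Ss$ as in
the theorem. Let $s_i$ be the stack of $c_i$ and $h_i=|s_i|$. We call an index
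$i\geq1$ \emph{visible} if the step into $c_i$ is visible.

\paragraph{The forest of the run.}
The \emph{parent} of $i$ is the greatest $j<i$ with $h_j\leq h_i$. If there is
no such $j$, then $i$ is a \emph{root}. This forest has the following
properties.
\begin{enumerate}
\item[(a)] \emph{There are at most $w_n(c)$ roots, and their stacks are
  prefixes of $s_0$.} Indeed, the heights of the roots decrease strictly. A
  root $i>0$ is entered by a drop, and all earlier heights exceed $h_i$, so
  the lowest $h_i$ entries have never been changed.
\item[(b)] \emph{If $j$ is the parent of $i$, then $\So$ has a step from $c_j$
  to $c_i$ which is visible exactly if one of $j+1,\dots,i$ is visible.} For
  $i=j+1$ we take the original step, which is not a drop. Otherwise all
  heights strictly between $j$ and $i$ exceed $h_i$. Then
  $h_j\leq h_i<h_{j+1}\leq h_j+1$, so $h_j=h_i$ and the step after $j$ is a
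  climb. The entries of $s_j$ are not changed up to $c_i$, whence the run from
  $c_j$ to $c_i$ is a loop.
\item[(c)] \emph{An index $j$ has at most two children. If it has two, they
  are $j+1$, entered by a climb, and an index $i$ greater than all descendants
  of $j+1$.} By the proof of (b), a child $i\neq j+1$ ends a loop, so it is
  the first index after $j$ of height at most $h_j$. On the other hand,
  between $j+1$ and any of its descendants the height stays at least
  $h_{j+1}>h_j$.
\end{enumerate}

We now keep only the visible indices and their ancestors. We colour a
remaining edge from $j$ to $i$ \emph{red} if it is a climb or if one of
$j+1,\dots,i$ is visible. By (b), the other edges are silent steps of $\Su$.
The red edges are visible steps of $\Su$. This also follows from (b), except
for a climb into an index that is not visible. But such an index has a visible
descendant, and the branch to it is a run of $\So$ with a visible step. So
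this climb has a promoted copy.

Let $r$ be a root. The configuration $c_r$ is reachable from $c$, and thus
tame in $\Ss$. By Lemmas \ref{lem:up} and \ref{lem:project}, $\rho(c_r)$ is
tame in $\Ss'$. By (a) we have $w_k(\rho(c_r))\leq w_k(c)$ for $1\leq k<n$,
and so $N_k(\rho(c_r))\leq N_k(c)$ for $0\leq k<n$. We apply the induction
hypothesis to the $\rho$-image of a branch that starts in $r$ and ends with a
red edge into some $i$. It shows that
\begin{enumerate}
\item[(A)] the branch has at most $D:=N_{n-1}(c)$ red edges, and
\item[(B)] the top entry of $s_i$ has $k$-width at most $w_k(c)+N_{k-1}(c)$,
  for $1\leq k<n$.
\end{enumerate}

\paragraph{Part \ref{it:length}.}
If $j$ has two remaining children $j+1$ and $i$, then both edges are red.
Indeed, by (c) the first is a climb, and the subtree of $j+1$ contains a
visible index, which is smaller than $i$. Hence, going down from any index,
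there are at most two candidates for the first red edge. By (A), each tree has
at most $2+4+\dots+2^D<2^{D+1}$ red edges. Every visible index is a root or is
entered by a red edge. By (a), there are thus at most
$w_n(c)\cdot2^{D+1}=N_n(c)$ visible indices.

\paragraph{Part \ref{it:width}.}
If $\ell$ is a root, the claim follows from (a). Otherwise consider the branch
from a root $r$ to $\ell$. Its last edge is red because $\ell$ is visible.
Along this branch the height changes only at climbs, and these are red. So (A)
gives $w_n(d)\leq h_r+D\leq w_n(c)+N_{n-1}(c)$.

Let $1\leq k<n$. Then $n\geq2$, so a climb duplicates the top entry. Every
entry of $s_\ell$ is an entry of $s_r$, or was covered by a climb of the
branch, or is the top entry of $s_\ell$. In the first case its $k$-width is at
most $w_k(c)$, by (a). In the other two cases it equals the top entry after a
red edge, and (B) applies. \qed

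\section{Proof of the Pumping Lemma}\label{sec:pumping}

Let $\Ss$ be a collapsible pushdown system of level $n\geq1$. We consider the
following variants of $\Ss$.
\begin{itemize}
\item In $\Ss_{\mathrm{edge}}$, all visible transitions are redirected to a
  new state without outgoing transitions.
\item For a state $q$, the system $\Ss_q$ has all silent steps of $\Ss$. It
  keeps a visible step of $\Ss$ exactly if its target has state $q$, or $\Ss$
  has a run from this target that ends with a visible step into state $q$.
\end{itemize}
The condition in $\Ss_q$ is a test. To see this, give each visible transition
into $q$ a copy leading to a new state $f$, and apply Lemma \ref{lem:reach}.

Theorem \ref{thm:tame} stays true when its constant is increased, so we can
choose one $C$ for all these finitely many systems. We set
$C_\Ss=C\cdot2^{C+3}$.

Let $\Gg,m,c,p,q$ be as in Theorem \ref{thm:pumping}. Suppose that only
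finitely many paths lead from $c$ to state $q$. Define
\[
  a_0=C,\qquad a_k=(m+1)\cdot a_{k-1}\cdot2^{a_{k-1}+1}\quad(1\leq k\leq n).
\]
By induction on $k$, every configuration $d$ satisfies
\begin{equation}\label{eq:N}
  \text{if $w_k(d)\leq(m+1)\cdot a_{k-1}$ for all $k\geq1$, then
  $N_k(d)\leq a_k$ for all $k\geq0$.}
\end{equation}

\paragraph{The stack of $c$.}
Let $d_0,\dots,d_m=c$ be a path in $\Gg$ from the initial configuration. We
show that $w_k(d_i)\leq(i+1)\cdot a_{k-1}$ for all $k$, by induction on $i$.
All widths of $d_0$ are $1$. Let $i<m$. As $\Gg$ is finitely branching, $d_i$
is tame in $\Ss_{\mathrm{edge}}$. This system has a run from $d_i$ that enters
the stack of $d_{i+1}$ by a visible step. Part \ref{it:width} of Theorem
\ref{thm:tame} and \eqref{eq:N} give $w_k(d_{i+1})\leq w_k(d_i)+a_{k-1}$, as
required. For $i=m$ we conclude from \eqref{eq:N} that $N_n(c)\leq a_n$.

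\paragraph{The length of $p$.}
Consider a run of $\Ss_q$ from $c$ that ends with a visible step. It induces a
path in $\Gg$ with one edge for each visible step. By the definition of
$\Ss_q$, this path is an initial segment of one of the finitely many paths
from $c$ to state $q$. Hence $c$ is tame in $\Ss_q$. The path $p$ is itself
induced by such a run. By part \ref{it:length} of Theorem \ref{thm:tame}, its
length is at most $N_n(c)\leq a_n$.

Finally, we have $4a_1=(m+1)\cdot C_\Ss$. For $k\geq2$, the integer
$x=a_{k-1}$ is at least $m+1$, whence
$4a_k\leq8x^2\cdot2^x\leq8^x\cdot2^x=2^{4a_{k-1}}$. Therefore
\[
  a_n<4a_n\leq\exp_{n-1}((m+1)\cdot C_\Ss),
\]
which contradicts the assumption on the length of $p$. This proves Theorem
\ref{thm:pumping}. \qed

\begin{remark}
  Finite branching was used only at the nodes $d_0,\dots,d_{m-1}$. The proof
  of Lemma \ref{lem:reach} bounds the number of classes explicitly, so a
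  suitable $C_\Ss$ can be computed from the size and the level of $\Ss$. We
  have not tried to keep it small, and we do not treat the decision problems
  that \cite{KP} solves alongside the pumping lemma.
\end{remark}

\end{document}
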